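\documentclass[reqno]{amsart}
\usepackage{amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Energy levels of the neoclassical hydrogen atom]{Energy levels of the neoclassical hydrogen atom: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55; 35P30; 34B40; 47H10}
\keywords{Logarithmic Schr\"odinger equation, Coulomb potential, hydrogen atom, nonlinear eigenvalue problem, fixed point}

\begin{abstract}
We consider the Schr\"odinger equation with the Coulomb potential and a weak logarithmic nonlinearity, which models the hydrogen atom in the neoclassical theory of Babin and Figotin. They proved that near every level of the linear atom there is a nonlinear eigenvalue with a normalized, superexponentially decaying eigenfunction. We give a short proof of this theorem, with no critical point theory and no regularization of the logarithm. A bounded solution is obtained as a fixed point of an explicit integral operator, and the maximum principle shows that it decays. The proof also shows that the order of their error estimate is sharp.
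\end{abstract}

\maketitle

\section{Introduction}

In the neoclassical theory of Babin and Figotin \cite{BF}, \cite{BFbook} an electron is a distributed charge, held together by a nonlinear self-interaction. The Planck--Einstein relation leads to the logarithmic nonlinearity of Bia{\l}ynicki-Birula and Mycielski \cite{BM}. For an electron in the Coulomb field of a proton the nonlinearity has strength $\kappa^2$, where $\kappa$ is the ratio of the Bohr radius to the size of the free electron. A basic test of the model is whether it recovers the hydrogen levels $-1/(2n^2)$ as $\kappa\to0$. The main result of \cite{BF} on this problem, Theorem 5.9 there, says that it does, with an error $O(\kappa^2(1+|\ln\kappa|))$. Our purpose is to give a simple proof of that theorem.

Standard bifurcation theory does not apply, because $u\ln u^2$ is not Lipschitz at $u=0$ and does not map $H^1(\RR^3)$ into its dual. The proof in \cite{BF} therefore truncates the logarithm and adapts the variational method of Berestycki and Lions \cite{BL}. It involves the logarithmic Sobolev inequality, a Palais--Smale condition, a deformation lemma, a linking construction and two-sided estimates of min-max levels. The truncation is then removed by means of uniform decay estimates.

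We know of no other proof of the theorem. The excited states in the Coulomb field have been computed numerically, see \cite{SS}, \cite{Burrows}. Existence results for related logarithmic equations rely on nonsmooth critical point theory \cite{DMS}, on minimization over a Nehari manifold \cite{ZZ}, or on regularization followed by a min-max argument \cite{HLLZ}. The hypotheses of these three papers exclude the Coulomb singularity.

Our proof rests on the observation that \emph{it is enough to find a bounded solution}. On bounded functions $u\ln u^2$ is bounded and continuous, and this is all that Schauder's principle asks of it. A solution with $|u|\le1$ then decays automatically, since $-\ln u^2$ acts as a nonnegative potential. Finally, normalizing the solution only shifts the eigenvalue.

The tools are classical. The fixed point equation is a Lyapunov--Schmidt reduction, similar in form to the numerical iteration of \cite{Burrows}. A reduction of this type was used by Luo and Niu \cite{LN} for positive semiclassical solutions of a logarithmic equation. For the Schauder--Tychonoff theorem in radial Coulomb problems of Hartree type see Wolkowisky \cite{W} and \cite[Section III.3]{Lions}. The scaling property of the logarithm goes back to \cite{BM}, and our decay argument is a variant of the usual comparison with $\ee^{-pr}/r$, used also in \cite[Lemma 5.8]{BF}.

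The rest of this Introduction sets up the eigenvalue problem. Section \ref{S:lin} solves the linear equation with a bounded source. Section \ref{S:nonlin} treats the nonlinear equation and ends with the theorem of Babin and Figotin, Theorem \ref{Th:main}.

\subsection{The eigenvalue problem and its scaling property}

We write $r=|\xx|$ and identify radial functions on $\RR^3$ with functions of $r\ge0$. All functions are real. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\RR^3)$, and $\|\cdot\|_p$ refers to $L^p(\RR^3)$. We set $u\ln u^2=0$ at $u=0$.

The nonlinear eigenvalue problem of \cite{BF} is
\begin{equation}\label{eig}
\omega\Psi+\frac12\nabla^2\Psi+\frac1r\Psi=\frac12G_\kappa'(\Psi^2)\Psi,\qquad\|\Psi\|=1,
\end{equation}
where
\[
G_\kappa(s)=-\kappa^2s(\ln s+c_\kappa-1),\quad G'_\kappa(s)=-\kappa^2(\ln s+c_\kappa),\quad c_\kappa=3+\ln(\pi^{3/2}\kappa^{-3}).
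\]
The equation is understood in the sense of distributions on $\RR^3$. Its energy is
\[
\mathcal E_\kappa(\Psi)=\int_{\RR^3}\Big[\frac12|\nabla\Psi|^2-\frac{\Psi^2}{r}+\frac12G_\kappa(\Psi^2)\Big]\dd\xx .
\]
Solutions are sought in $H^1(\RR^3)\cap X$. Here $X$ consists of all $\Psi\in L^1$ with $A(|\Psi|)\in L^1$, where $A(s)$ equals $-s^2\ln s^2$ for $s\le\ee^{-3}$ and is a quadratic polynomial for larger $s$. We need only that $X$ contains every bounded, exponentially decaying function.

Fix an integer $n\ge1$ and put
\begin{equation}\label{L}
Lu=-\nabla^2u-\frac2ru+\frac1{n^2}u=-\frac{(ru)''}{r}+\Big(\frac1{n^2}-\frac2r\Big)u
\end{equation}
for radial $u$. We shall solve, without any normalization, the equation
\begin{equation}\label{aux}
Lu=\kappa^2(u\ln u^2-\lambda u)
\end{equation}
for a function $u$ and a number $\lambda$. The equation in \eqref{eig} reads
\[
L\Psi=\kappa^2\Psi\ln\Psi^2+(2\omega+n^{-2}+\kappa^2c_\kappa)\Psi .
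\]
Dividing \eqref{aux} by $\|u\|$, we see that every nonzero solution $u\in L^2$ gives a solution of \eqref{eig}, namely
\begin{equation}\label{scale}
\Psi=\frac u{\|u\|},\qquad\omega=-\frac1{2n^2}+\frac{\kappa^2}2\big(\ln\|u\|^2-\lambda-c_\kappa\big).
\end{equation}

\section{Linear Coulomb problem with a bounded source}\label{S:lin}

Let $\phi$ be the $n$-th radial eigenfunction of the linear hydrogen atom, scaled so that $\|\phi\|_\infty=1/2$. Thus $L\phi=0$, and $\phi(r)=P(r)\ee^{-r/n}$ for a polynomial $P$ with $P(0)\ne0$, see \cite{Schiff}. Let $\mathcal C$ be the Fr\'echet space of continuous functions on $[0,\infty)$, with the topology of locally uniform convergence.

\begin{lemma}\label{L:lin}
There are a continuous linear operator $S:\mathcal C\to\mathcal C$ and a constant $M>0$, depending only on $n$, such that
\begin{enumerate}
\item[(i)] $Sh\in C^2(0,\infty)$ and $LSh=h$ for $r>0$;
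\item[(ii)] $S$ maps uniformly bounded sets to relatively compact subsets of $\mathcal C$;
\item[(iii)] $\|Sh\|_\infty\le M\|h\|_\infty$ if $h$ is bounded and $\langle\phi,h\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use variation of constants. The function $y=r\phi$ solves $y''=(n^{-2}-2/r)y$. It satisfies $y(0)=0\ne y'(0)$, and $y'/y\to-1/n$ as $r\to\infty$. Let $z$ be a second solution on $(0,\infty)$, with $yz'-y'z=1$. Near $0$ and near $\infty$ we have $(z/y)'=y^{-2}$, so l'H\^opital's rule gives
\begin{equation}\label{lim}
\lim_{r\to0}z=\lim_{r\to0}\frac{z/y}{y^{-1}}=-\frac1{y'(0)},\qquad
\lim_{r\to\infty}yz=\lim_{r\to\infty}\frac{z/y}{y^{-2}}=\frac n2 .
\end{equation}
Define
\[
Sh(r)=\int_0^r\frac sr\,\big[y(r)z(s)-z(r)y(s)\big]h(s)\dd s,\qquad Sh(0)=0.
\]
Differentiating $rSh$ twice gives (i). By \eqref{lim} the bracket is continuous on $\{0\le s\le r\}$ and vanishes at $(0,0)$. Since $s/r\le1$, the whole kernel is continuous on this set. Hence $S$ is continuous on $\mathcal C$, and (ii) follows from the Arzel\`a--Ascoli theorem. It also follows that (iii) needs to be checked only for large $r$.

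The condition $\langle\phi,h\rangle=0$ means that $\int_0^\infty syh\dd s=0$. So we may replace $\int_0^rsyh\dd s$ by $-\int_r^\infty syh\dd s$, and obtain for large $r$
\[
|Sh(r)|\le\|h\|_\infty\,|y(r)z(r)|\left(\frac{\int_0^rs|z|\dd s}{r|z(r)|}+\frac{\int_r^\infty s|y|\dd s}{r|y(r)|}\right).
\]
As $r\to\infty$ we have $y'/y\to-1/n$ and $z'/z=y'/y+1/(yz)\to1/n$. By l'H\^opital's rule both quotients in parentheses tend to $n$. Together with \eqref{lim}, this proves (iii).
\end{proof}

\section{Nonlinear levels in the Coulomb field}\label{S:nonlin}

\subsection{Bounded solutions and their decay}

We use the Schauder--Tychonoff theorem in the following form \cite{GD}: a continuous map of a nonempty closed convex subset of a Fr\'echet space into itself has a fixed point if its image is relatively compact. Define $\delta,\kappa_n>0$, which depend only on $n$, by
\begin{equation}\label{const}
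\delta=\frac{\|\phi\|^2}{2\|\phi\|_1}\le\frac14,\qquad\kappa_n^2=\min\Big\{\frac{\delta^2}{2M},\ \frac{\delta}{4n^2}\Big\}.
\end{equation}

\begin{lemma}\label{L:fix}
Let $0<\kappa\le\kappa_n$. Then there are $u\in\mathcal C\cap C^2(0,\infty)$ and $\lambda\in\RR$ which satisfy \eqref{aux} for $r>0$, and
\begin{equation}\label{bounds}
\|u\|_\infty\le1,\qquad\langle\phi,u\rangle\ge\tfrac12\|\phi\|^2,\qquad|\lambda|\le1/\delta .
\end{equation}
\end{lemma}

\begin{proof}
On the closed convex set $K=\{u\in\mathcal C:\|u-\phi\|_\infty\le\delta\}$ put
\[
\lambda(u)=\frac{\langle\phi,u\ln u^2\rangle}{\langle\phi,u\rangle},\qquad h(u)=u\ln u^2-\lambda(u)u,\qquad Tu=\phi+\kappa^2Sh(u).
\]
For $u\in K$ we have $|u|\le1$, hence $|u\ln u^2|\le1$. Moreover,
\[
\langle\phi,u\rangle\ge\|\phi\|^2-\delta\|\phi\|_1=\tfrac12\|\phi\|^2=\delta\|\phi\|_1 .
\]
Thus \eqref{bounds} holds with $\lambda=\lambda(u)$, and $\|h(u)\|_\infty\le2/\delta$. The choice of $\lambda(u)$ makes $\langle\phi,h(u)\rangle=0$, so Lemma \ref{L:lin}(iii) yields
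\begin{equation}\label{close}
\|Tu-\phi\|_\infty\le2M\kappa^2/\delta\le\delta .
\end{equation}
Therefore $T(K)\subset K$. By dominated convergence $\lambda(u)$ is continuous on $K$, and hence so is $T$. By Lemma \ref{L:lin}(ii) the set $T(K)$ is relatively compact. So $T$ has a fixed point $u$, and applying $L$ to $u=Tu$ gives \eqref{aux}.
\end{proof}

No decay was imposed in this construction. We now recover it from the sign of the logarithm.

\begin{lemma}\label{L:decay}
The function $u$ of Lemma \ref{L:fix} satisfies
\begin{equation}\label{unif}
|u(r)|\le\ee^{2n-r/(2n)}\quad\text{for all }r\ge0 .
\end{equation}
The functions $(1+r^2)u'$ and $\ee^{pr}u$, for every $p>0$, are bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $w=ru$. Wherever $w\neq0$, equation \eqref{aux} says that
\[
|w|''=q|w|,\qquad q=\frac1{n^2}-\frac2r+\kappa^2\lambda-\kappa^2\ln u^2 .
\]
Let $p,R>0$, and suppose that $q\ge p^2$ at all such points with $r\ge R$. We claim that
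\begin{equation}\label{comp}
|u(r)|\le\ee^{-p(r-R)}\quad\text{for all }r\ge0 .
\end{equation}
For $r\le R$ this holds because $|u|\le1$. For $\eta>0$ let $b=R\ee^{-p(r-R)}+\eta\ee^{pr}$. Since $|w|\le r$, the difference $|w|-b$ is negative at $R$ and for large $r$. At a positive maximum in $(R,\infty)$ we would have $w\ne0$ and $(|w|-b)''\ge p^2(|w|-b)>0$, which is impossible. Hence $|w|\le b$ on $[R,\infty)$, and letting $\eta\to0$ proves \eqref{comp}.

By \eqref{const} and \eqref{bounds} we have $\kappa^2|\lambda|\le1/(4n^2)$ and $\ln u^2\le0$. So $q\ge1/(4n^2)$ for $r\ge4n^2$, and \eqref{comp} gives \eqref{unif}. In particular $u\to0$, and therefore $q\to+\infty$ as $r\to\infty$. Thus \eqref{comp} holds for every $p$, with a suitable $R$.

Finally, $w''=(r/n^2-2)u-\kappa^2r(u\ln u^2-\lambda u)$ is bounded and decays exponentially. Since $w(0)=0$, we have $r^2u'=rw'-w=\int_0^rsw''(s)\dd s$. This integral is $O(r^2)$ at zero and bounded at infinity, which is the assertion about $u'$.
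\end{proof}

\subsection{Normalized solutions and their energy}

It remains to apply the scaling \eqref{scale}. The following statement contains \cite[Theorem 5.9]{BF}, where $n\ge2$ and $\kappa\le1$ is subject to a further smallness condition.

\begin{theorem}\label{Th:main}
For every integer $n\ge1$ there is a constant $C_n$ with the following property. If $0<\kappa\le1$, then \eqref{eig} has a real radial solution $\Psi_n\in H^1(\RR^3)\cap X$, $\|\Psi_n\|=1$, whose eigenvalue $\omega_{\kappa,n}$ and energy satisfy
\begin{gather}
\Big|\omega_{\kappa,n}+\frac1{2n^2}\Big|\le C_n\kappa^2(1+|\ln\kappa|),\label{est}\\
\mathcal E_\kappa(\Psi_n)=\omega_{\kappa,n}+\frac{\kappa^2}2 .\label{energy}
\end{gather}
Its decay is superexponential: $|\Psi_n(r)|\le C(n,\kappa,p)\,\ee^{-pr}$ for every $p>0$.
\end{theorem}

\begin{proof}
Let $\kappa\le\kappa_n$ and take $u,\lambda$ from Lemma \ref{L:fix}. By Lemma \ref{L:decay}, $u$ decays superexponentially and belongs to $H^1\cap X$. Since $u$ and $u'$ are bounded, Green's formula on $\{r>\epsilon\}$ leaves no contribution from the origin as $\epsilon\to0$. So \eqref{aux} holds in distributions on $\RR^3$, and \eqref{scale} defines a solution $\Psi_n$, $\omega_{\kappa,n}$ of \eqref{eig}.

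By \eqref{bounds} and \eqref{unif},
\[
|\lambda|\le1/\delta,\qquad\tfrac12\|\phi\|\le\|u\|\le\|\ee^{2n-r/(2n)}\| .
\]
These bounds do not depend on $\kappa$, so \eqref{scale} gives \eqref{est}. Next, multiply \eqref{eig} by $\Psi_n$ and integrate by parts. The boundary term $r^2\Psi_n\Psi_n'$ vanishes at $0$ and at $\infty$ by Lemma \ref{L:decay}. Since $G_\kappa(s)-sG_\kappa'(s)=\kappa^2s$, we obtain \eqref{energy}.

For $\kappa_n<\kappa\le1$ we may enlarge $C_n$, so that \eqref{est} only requires $\omega_{\kappa,n}$ to be bounded. Here the known ground state $u=\ee^{-r-\kappa^2r^2/2}$ suffices (see \cite[Section 5.1]{BF}, \cite{Burrows}). It satisfies
\[
-\nabla^2u-\frac2ru+u=\kappa^2(3-2r-\kappa^2r^2)u=\kappa^2(u\ln u^2+3u),
\]
which is \eqref{aux} with $n=1$ and $\lambda=-3$. The corresponding $\omega$ in \eqref{scale} is continuous in $\kappa\in[\kappa_n,1]$, hence bounded. The other assertions follow as above.
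\end{proof}

\begin{remark}
As in \cite{BF}, the constant $C_n$ is not specified, so \eqref{est} singles out the $n$-th level only for small $\kappa$. The last paragraph of the proof serves only to avoid comparing $\kappa_n$ with the smallness threshold of \cite{BF}.
\end{remark}

\begin{remark}
The construction also identifies the limit of $\Psi_n$ and the leading correction to the level. Let $\Psi_n^0=\phi/\|\phi\|$. By \eqref{close}, $u\to\phi$ uniformly as $\kappa\to0$, and so $\lambda(u)\to\lambda(\phi)$. By \eqref{unif} and dominated convergence, $u\to\phi$ in $L^2$ as well. Hence $\Psi_n\to\Psi_n^0$ uniformly and in $L^2$, and
\[
\ln\|u\|^2-\lambda(u)\to\sigma_n=-\int_{\RR^3}(\Psi^0_n)^2\ln(\Psi^0_n)^2\dd\xx .
\]
Now \eqref{scale} gives
\[
\omega_{\kappa,n}=-\frac1{2n^2}+\frac32\kappa^2\ln\kappa+\frac{\kappa^2}2\Big(\sigma_n-3-\frac32\ln\pi\Big)+o(\kappa^2).
\]
Thus the order of the error in \eqref{est} is exact for these solutions.
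\end{remark}

\end{document}
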